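# Uniqueness of preduals for algebras of cancellative semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the countable cancellative semigroups $S$ for which the dual Banach algebra $\ell^1(S)$ has a unique predual. In all other cases it has continuum many; this includes every countably infinite group. For commutative cancellative $S$ we also determine when the Hopf algebra predual is unique, with the same dichotomy. Finally, we construct shift-invariant isometric preduals of $\ell^1(\mathbb Z)$ of arbitrarily large countable Szlenk index.

## 1. Introduction

Scalars are complex, and $\mathfrak c=2^{\aleph_0}$. The *translations* of a semigroup $S$ are the maps $x\mapsto sx$ and $x\mapsto xs$.

A *predual* of $\ell^1(S)$ is a closed subspace $E\subseteq\ell^\infty(S)$ such that the canonical map $\ell^1(S)\to E^*$ is an isomorphism, and $f\circ\tau\in E$ for every $f\in E$ and every translation $\tau$. The second condition says that convolution is separately weak\*-continuous. The predual is *isometric* if the canonical map is an isometry. It is a *Hopf predual* if it is a subalgebra of $\ell^\infty(S)$, or equivalently if the coproduct $\delta_s\mapsto\delta_{(s,s)}$ is weak\*-continuous. For cancellative $S$, the space $c_0(S)$ is a Hopf predual.

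### Previous results

Daws, Pham and White [1, Theorem 2.8] proved that $c_0(S)$ is the only Hopf predual when $S$ is cancellative, finitely generated and *finitely left divisible*. The last condition means that $\{t:s\in tS\}$ is finite for each $s$. They constructed $\mathfrak c$ Hopf preduals for $\mathbb Z_+\times\mathbb Z$ and for $(\mathbb N,\cdot)$ [1, Theorems 3.7 and 3.8]. Without the Hopf assumption, they proved uniqueness for $(\mathbb N,\max)$. In [2, Theorem 3.6] they showed that group algebras have a unique Hopf predual.

Daws, Haydon, Schlumprecht and White [3] later constructed $\mathfrak c$ isometric preduals of $\ell^1(\mathbb Z)$, and also preduals of Szlenk index greater than $\omega$. In their introduction they raise the problem of finding non-canonical preduals for an arbitrary countable group or semigroup, but do not pursue it. These are the strongest earlier results that I know of.

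### New results

Let $S$ be cancellative, so that its translations are injective. Let $\mathcal I(S)$ be the set of partial bijections of $S$ obtained by composing finitely many translations and inverses of translations, on their natural domains. We include the identity. Say that $\phi\in\mathcal I(S)$ *preserves* $F\subseteq S$ if $F\subseteq\operatorname{dom}\phi$ and $\phi(F)=F$. Consider the following algebraic condition.

> **(U)** For every nonempty finite $F\subseteq S$ there are finitely many maps in $\mathcal I(S)$, none preserving $F$, whose fixed-point sets cover all but finitely many points of $S$.

**Theorem 1.** *Let $S$ be a countable cancellative semigroup. If (U) holds, then $c_0(S)$ is the only predual of $\ell^1(S)$. If (U) fails, there are exactly $\mathfrak c$ preduals, and $\mathfrak c$ of them are isometric.*

**Corollary 2.** *For every countably infinite group $G$, the algebra $\ell^1(G)$ has $\mathfrak c$ isometric preduals.*

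Both the Hopf assumption and cancellativity can be removed from the uniqueness theorem of [1].

**Proposition 3.** *If $S$ is finitely generated and finitely left divisible, then every predual of $\ell^1(S)$ equals $c_0(S)$.*

Now let $S$ be commutative and cancellative, written additively, with group of differences $G=S-S$. For a sequence $(w_n)$ of **distinct** elements of $G$ and a finite set $A\subseteq\mathbb N$, put $w_A=\sum_{n\in A}w_n$. Consider these conditions.

- **(N1)** There is $x\in S$ with $x+w_n\in S$ for all $n$.
- **(N2)** If $g\in G$ and $g+w_n\in S$ for infinitely many $n$, then $g\in S$.
- **(N3)** There are no $y\in S$ and infinite $M\subseteq\mathbb N$ such that $y+w_A\in S$ for all finite $A\subseteq M$.

**Theorem 4.** *Let $S$ be a countable commutative cancellative semigroup.*

*(a) If some such sequence satisfies (N1) and (N2), then $\ell^1(S)$ has $\mathfrak c$ preduals. Otherwise it has exactly one.*

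*(b) If some such sequence satisfies (N1)–(N3), then $\ell^1(S)$ has $\mathfrak c$ Hopf preduals. Otherwise it has exactly one.*

**Corollary 5.** *Let $S$ be as in Theorem 4.*

*(a) If $S$ is not a group and $G$ has finite torsion-free rank, then the Hopf predual is unique if and only if the predual is unique.*

*(b) If $S$ is finitely generated and $H=S\cap(-S)$, then the numbers of preduals are as follows.*

| | preduals | Hopf preduals |
|---|---|---|
| $H$ finite (possibly empty) | $1$ | $1$ |
| $H$ infinite, $S=H$ | $\mathfrak c$ | $1$ |
| $H$ infinite, $S\ne H$ | $\mathfrak c$ | $\mathfrak c$ |

The last result concerns the Banach space structure of preduals, whose study was begun in [3].

**Theorem 6.** *For every countably infinite compact Hausdorff space $K$, the algebra $\ell^1(\mathbb Z)$ has an isometric predual of which $C(K)$ is an isometric quotient. For every countable ordinal $\alpha$, it has an isometric predual of Szlenk index greater than $\alpha$. In particular, it has uncountably many preduals that are pairwise non-isomorphic as Banach spaces.*

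We do not characterise uniqueness of the *Hopf* predual for noncommutative $S$. There (U) is sufficient but, as infinite groups show, not necessary.

Some ideas come from earlier work. Condition (U) is analogous to the Markov-type topologisation criteria in [4]. Prescribing weak\* limits for sparse sequences of point masses is the approach of [3]; we implement it with slowly varying cut-offs, as in the usual construction of quasicentral approximate units. The neighbourhoods in Section 4 generalise those of [1, Section 3].

## 2. Limits of point masses

Let $E$ be a predual. By the Hahn–Banach theorem, $E\subseteq c_0(S)$ implies $E=c_0(S)$. If $S$ is countable, then $E$ is separable. Since $|\ell^\infty(S)|=\mathfrak c$, there are then at most $\mathfrak c$ preduals.

For an ultrafilter $\mathcal U$ on $S$, weak\* compactness gives an element
$$a_{\mathcal U}=\text{weak*-}\lim_{x\to\mathcal U}\delta_x\in\ell^1(S).$$
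Thus $E=c_0(S)$ if and only if $a_{\mathcal U}=0$ for every free ultrafilter $\mathcal U$.

**Proof of Proposition 3.** Fix a finite generating set, a free ultrafilter $\mathcal U$, and $N\ge1$. All but finitely many $x$ have word length greater than $N$. Splitting a shortest word for such an $x$ gives $x=u(x)r(x)$, where $u(x)$ has length exactly $N$. The function $u(x)$ takes a constant value $u$ on a member of $\mathcal U$. Hence
$$a_{\mathcal U}=\delta_u*\Big(\text{weak*-}\lim_{x\to\mathcal U}\delta_{r(x)}\Big)$$
is supported in $uS$. Any point of its support therefore has left divisors of every length. So $a_{\mathcal U}=0$. ∎

For $a\in\ell^1(S)$ supported in the domain of a partial bijection $\phi$, write $\phi_*a=\sum_x a(x)\delta_{\phi(x)}$.

**Lemma 7.** *Let $S$ be cancellative, $\phi\in\mathcal I(S)$ and $\operatorname{dom}\phi\in\mathcal U$. Then $a_{\mathcal U}$ is supported in $\operatorname{dom}\phi$, and $a_{\phi\mathcal U}=\phi_*a_{\mathcal U}$.*

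*Proof.* For a translation $\tau$, this is the weak\* continuity of $\tau_*$. If $\phi=\tau^{-1}$, put $\mathcal V=\phi\mathcal U$. Then $\tau\mathcal V=\mathcal U$, so $a_{\mathcal U}=\tau_*a_{\mathcal V}$, which gives both assertions. The general case follows by induction on the number of factors. ∎

## 3. Proof of Theorem 1

### Uniqueness

Assume (U), and suppose that $a=a_{\mathcal U}\neq0$ for some predual and some free $\mathcal U$. Let $F$ be the nonempty finite set on which $|a|$ attains its maximum. By (U), some $\phi\in\mathcal I(S)$ not preserving $F$ has its fixed-point set in $\mathcal U$.

Then $\phi\mathcal U=\mathcal U$. By Lemma 7, $\operatorname{supp}a\subseteq\operatorname{dom}\phi$ and $\phi_*a=a$. Since $\phi$ is injective, it preserves $F$, a contradiction.

### An operator that almost commutes with translations

Suppose that (U) fails for the set $F$. List the translations as $\tau_1,\tau_2,\dots$, and give $\tau_i$ and $\tau_i^{-1}$ weight $i$. Let $\mathcal I_r$ be the finite set of compositions of total weight at most $r$. Then
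$$d(x,y)=\min\{r:\phi(x)=y\text{ for some }\phi\in\mathcal I_r\}$$
is a metric on $S$. It is finite because $xy$ is a translate of both $x$ and $y$. Its balls are finite, and $d(y,\tau_iy)\le i$.

Since (U) fails for $F$, for each $n$ there are infinitely many points $x_n$ with the following property:
$$\text{every }\phi\in\mathcal I_{4n}\text{ that fixes }x_n\text{ preserves }F.\tag{1}$$
Choose such points recursively, with $d(x_n,x_m)>4n$ for $m<n$. The balls $B_n=\{y:d(y,x_n)\le2n\}$ are then pairwise disjoint.

Put $v=|F|^{-1}\sum_{x\in F}\delta_x$. For $y\in B_n$, choose $\phi\in\mathcal I_{2n}$ with $\phi(x_n)=y$, and set $v_y=\phi_*v$. This is defined, because (1) applied to $\phi^{-1}\phi$ gives $F\subseteq\operatorname{dom}\phi$. It is independent of $\phi$: if $\psi\in\mathcal I_{2n}$ also sends $x_n$ to $y$, then (1) applied to $\psi^{-1}\phi$ gives $\phi(F)=\psi(F)$.

Define a linear contraction $T$ on $\ell^1(S)$ by
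$$T\delta_y=\Big(1-\frac{d(y,x_n)}n\Big)_+v_y\qquad(y\in B_n),$$
and $T\delta_y=0$ for $y$ outside these balls. In particular, $T\delta_{x_n}=v$. We claim that for each translation $\tau=\tau_i$,
$$\big(y\mapsto\|T\delta_{\tau y}-\tau_*T\delta_y\|\big)\in c_0(S).\tag{2}$$

The displayed norm is zero unless $y$ or $\tau y$ is at distance less than $n$ from some $x_n$. For each $n$ this holds for only finitely many $y$. Suppose that it holds with $n\ge2i$. Then $y=\phi(x_n)$ for some $\phi\in\mathcal I_{n+i}$, and $\tau\phi\in\mathcal I_{2n}$. So $y,\tau y\in B_n$ and $v_{\tau y}=\tau_*v_y$. The norm in (2) is therefore at most $d(y,\tau y)/n\le i/n$. This proves the claim.

### The preduals

For $0<\lambda<1$, the operator $V=I-\lambda T$ is invertible. Put
$$E_\lambda=(V^*)^{-1}c_0(S)=\{f\in\ell^\infty(S):f-\lambda T^*f\in c_0(S)\}.$$
Since $\langle(V^*)^{-1}h,a\rangle=\langle h,V^{-1}a\rangle$, the canonical map $\ell^1(S)\to E_\lambda^*$ is an isomorphism. For $f\in E_\lambda$ and a translation $\tau$,
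$$V^*(f\circ\tau)(y)=(V^*f)(\tau y)+\lambda\langle f,\,T\delta_{\tau y}-\tau_*T\delta_y\rangle .$$
Both terms vanish at infinity, by injectivity of $\tau$ and by (2). So $E_\lambda$ is a predual.

To see that it is isometric, let $D\subseteq S$ be finite and $\|h\|_\infty\le1$. The map
$$f\mapsto1_Dh+\lambda1_{S\setminus D}T^*f$$
is a strict contraction of the closed unit ball of $\ell^\infty(S)$. Its fixed point $f$ agrees with $h$ on $D$. Also $f-\lambda T^*f$ is supported in $D$, so $f\in E_\lambda$. Hence the unit ball of $E_\lambda$ norms $\ell^1(S)$.

Finally, $f(x_n)-\lambda\langle f,v\rangle\to0$ for every $f\in E_\lambda$. Thus $\delta_{x_n}\to\lambda v$ in the weak\* topology of $E_\lambda$, and different values of $\lambda$ give different preduals. ∎

**Proof of Corollary 2.** The members of $\mathcal I(G)$ are the maps $\phi(x)=gxh$. The fixed-point set $\{x:x^{-1}gx=h^{-1}\}$ is empty or a coset of the centraliser of $g$. If $\phi$ does not preserve $\{e\}$, this set omits $e$.

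So (U) would give a cover of $G$ by finitely many cosets omitting $e$, together with finitely many singletons. B. H. Neumann's lemma [5] states that a finite cover of a group by cosets remains a cover when the cosets of subgroups of infinite index are removed. This removes the singletons and leaves $e$ uncovered, a contradiction. Hence (U) fails. ∎

## 4. Commutative semigroups

### Necessity in Theorem 4

Let $E\ne c_0(S)$ be a predual. Since $E$ is separable and contains a function outside $c_0(S)$, there are distinct $x_n\in S$ with $\delta_{x_n}\to a\neq0$ weak\*. Choose $x\in\operatorname{supp}a$ and put $w_n=x_n-x$. Then (N1) holds.

Suppose that $g+w_n\in S$ for all $n$ in an infinite set $M$. Write $g-x=s-t$ with $s,t\in S$. The partial map $y\mapsto y+s-t$, defined whenever its value lies in $S$, belongs to $\mathcal I(S)$. Apply Lemma 7 to this map and to every free ultrafilter containing $\{x_n:n\in M\}$. We obtain
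$$g\in S,\qquad\text{and}\qquad\delta_{g+w_n}\to\delta_{g-x}*a\ \text{ weak* along }M.\tag{3}$$
In particular, (N2) holds.

Suppose now that $E$ is a Hopf predual. By [1, Proposition 2.2], $E=C_0(S,\sigma)$ for a locally compact Hausdorff topology $\sigma$ on $S$. A nonzero weak\* limit of point masses is then a point mass, so $a=\delta_x$.

If $y$ and $M$ violate (N3), then (3) gives $y+w_A+w_n\to y+w_A$ along $M$, for each finite $A\subseteq M$. Hence $\{y+w_A:A\subseteq M\text{ finite}\}$ has no isolated points. Its closure is a nonempty countable locally compact Hausdorff space without isolated points, contradicting Baire's theorem. So (N3) holds.

### Sufficiency in Theorem 4(a)

Each $\phi\in\mathcal I(S)$ is the restriction of a map $y\mapsto y+g$ to a set of the form
$$\{y\in S:y+g_1,\dots,y+g_k\in S\}.$$
Let $x$ be as in (N1). If $\phi$ fixes infinitely many of the points $x+w_n$, then $g=0$, and (N2) gives $x+g_j\in S$ for every $j$. So $\phi$ fixes $x$. Thus (U) fails for $F=\{x\}$, and Theorem 1 applies.

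### Sufficiency in Theorem 4(b)

Conditions (N1)–(N3) pass to subsequences. We thin the sequence twice.

*First thinning.* For $y\in S$, call an infinite set $M\subseteq\mathbb N$ a *$y$-branch* if $y+w_A\in S$ for every finite initial segment $A$ of $M$. The $y$-branches form a closed family in the space of infinite subsets of $\mathbb N$.

By the Galvin–Prikry theorem [6], every infinite set has an infinite subset $L$ such that either all or none of the infinite subsets of $L$ are $y$-branches. The first alternative contradicts (N3), since every finite subset of $L$ is an initial segment of an infinite one. Diagonalising over $y\in S$, we may assume:

**(R)** For each $y\in S$, some tail $[k,\infty)$ of $\mathbb N$ contains no $y$-branch.

This property also passes to subsequences.

*Second thinning.* Enumerate $G=\{g_1=0,g_2,\dots\}$. Choose a subsequence recursively, again denoted $(w_n)$, as follows. Given the earlier terms, let
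$$C_n=\Big\{g_i+\sum_{j<n}\epsilon_jw_j:\ i\le n,\ \epsilon_j\in\{-1,0,1\}\Big\}.$$
Choose $w_n$ so that $\pm w_n\notin C_n$, and $b+w_n\notin S$ for all $b\in C_n\setminus S$. This is possible by distinctness and (N2). For finite $A,B\subseteq[i,\infty)$ we then have
$$g_i+w_A=w_B\ \Longrightarrow\ A=B,\tag{4}$$
$$g_i+w_A\in S\ \Longrightarrow\ g_i+w_{A'}\in S\ \text{ for every initial segment }A'\text{ of }A.\tag{5}$$
For (4), consider the largest element of $A\triangle B$. For (5), which includes $A'=\emptyset$, repeatedly remove the largest element of $A$.

*The topologies.* Fix an infinite $L\subseteq\mathbb N$. For $g\in G$ and $k\ge1$, put
$$V_L(g,k)=\{g+w_A:A\subseteq L\cap[k,\infty)\text{ finite}\}.$$
For each such $A$ we have $V_L(g+w_A,m)\subseteq V_L(g,k)$ for all large $m$. Hence these sets form a base for a translation-invariant topology on $G$. It is Hausdorff by (4), and $S$ is closed by (5). Let $\sigma_L$ be its restriction to $S$.

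We show that $\sigma_L$ is locally compact. Let $y=g_i\in S$, take $k\ge i$ as in (R), and put
$$\mathcal A=\{A\subseteq L\cap[k,\infty)\text{ finite}:y+w_A\in S\}\subseteq\{0,1\}^{\mathbb N}.$$
If $M$ lies in the closure of $\mathcal A$, then (5) shows that all finite initial segments of $M$ lie in $\mathcal A$. By (R), $M$ is finite, and so $M\in\mathcal A$. Thus $\mathcal A$ is compact.

The map $A\mapsto y+w_A$ is continuous on $\mathcal A$, because $B\cap[1,m]=A$ implies $y+w_B\in V_L(y+w_A,m+1)$. Its image $S\cap V_L(y,k)$ is therefore a compact neighbourhood of $y$.

As $S$ is countable, $C_0(S,\sigma_L)^*=\ell^1(S)$. Each translation of $S$ is a homeomorphism onto a closed subset of $S$, so composition with it preserves $C_0(S,\sigma_L)$. Hence $C_0(S,\sigma_L)$ is a Hopf predual.

Finally, let $x$ be as in (N1), and suppose that $L'\setminus L$ is infinite. Along $L'\setminus L$, the points $x+w_n$ converge to $x$ in $\sigma_{L'}$. By (4) with $i=1$, they all lie outside $V_L(x,1)$. So the two topologies, and hence the two preduals, differ. There are $\mathfrak c$ infinite sets with pairwise infinite symmetric differences. This proves Theorem 4. ∎

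### Proof of Corollary 5

(a) Consider the convex cone generated by the image of $S$ in the finite-dimensional space $G\otimes\mathbb R$. Suppose it is the whole space, and let $s\in S$. By Carathéodory's theorem, the image of $-s$ is a nonnegative combination of linearly independent images of elements of $S$. The coefficients are necessarily rational. Clearing denominators and torsion gives $ms+t=0$ with $m\ge2$ and $t\in S\cup\{0\}$. Then $-s=(m-1)s+t\in S$, so $S$ is a group, contrary to hypothesis.

The cone therefore lies in a closed half-space. So there is a homomorphism $\ell:G\to\mathbb R$, nonnegative on $S$, with $\ell(s)>0$ for some $s\in S$.

Suppose that the predual is not unique, and take $(w_n)$ satisfying (N1) and (N2). Then $(w_n-s)$ also satisfies (N1) and (N2). Suppose it violates (N3), with witnesses $y$ and $M$. For each $k$, we have $y-ks+w_A\in S$ whenever $A\subseteq M$ and $|A|=k$. By (N2) and downward induction on $|A|$, the same holds whenever $|A|\le k$. Hence $y-ks\in S$ for every $k$, contradicting $\ell\ge0$ on $S$. So Theorem 4(b) gives $\mathfrak c$ Hopf preduals. The converse is immediate.

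(b) If $H$ is infinite, any sequence of distinct elements of $H$ satisfies (N1) and (N2), so there are $\mathfrak c$ preduals. If $S=H$, then (N3) is impossible. If $S\ne H$, part (a) applies.

Suppose that $H$ is finite. By Proposition 3 it suffices to exclude equations $s=t_n+r_n$ with $t_n,r_n\in S$ and the $t_n$ distinct. Express $t_n$ and $r_n$ in terms of a finite generating set. After passing to a subsequence, every coefficient is nondecreasing in $n$. For $n>1$, both $t_n-t_1$ and its negative $r_n-r_1$ then lie in $S$. This makes $H$ infinite, a contradiction. ∎

**Example.** The rank assumption in (a) cannot be dropped. Let $S$ be the nonnegative cone of $G=\bigoplus_{\mathbb N}\mathbb Z$, ordered by the sign of the last nonzero coordinate. The sequence $w_n=-ne_1$ satisfies (N1) and (N2), so there are $\mathfrak c$ preduals.

Any sequence satisfying (N1) and (N2) eventually has $-x\le w_n<e_1$. It therefore lies in some $\mathbb Z^d$, and $y=e_{d+1}$ violates (N3). Thus the Hopf predual is unique, although $S$ is not a group, is not finitely generated and is not finitely left divisible.

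## 5. Proof of Theorem 6

We construct an isometric predual of $\ell^1(\mathbb Z)$ for which a family of disjointly supported unit vectors is weak\* homeomorphic to $K$.

### Step 1. A tree structure on $K$

The space $K$ embeds in the Cantor set, so it has a compatible ultrametric $\rho$. Enumerate it without repetition as $k_0,k_1,\dots$. Let $r_N(n)$ be the least $m\le N$ minimising $\rho(k_n,k_m)$. For $n\ge1$, put $p(n)=r_{n-1}(n)<n$.

If $m<p(n)$, then $\rho(k_n,k_{p(n)})<\rho(k_n,k_m)$. The ultrametric inequality gives
$$\rho(k_n,k_m)=\rho(k_{p(n)},k_m)\qquad(m<p(n)).\tag{6}$$
We need three facts.

**(T1)** *For fixed $N$, the map $k_n\mapsto r_N(n)$ is locally constant.* Near a point outside $\{k_0,\dots,k_N\}$, the distances to these points are constant. Near one of these points, that point is the unique nearest one.

**(T2)** *If $n>N$, then $r_N(n)=r_N(p(n))$.* If $p(n)\le N$, both sides equal $p(n)$. Otherwise use (6).

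**(T3)** *There is no infinite sequence $(n_i)$ with $p(n_{i+1})=n_i$ for all $i$.* Such a sequence is strictly increasing, and $(k_{n_i})$ has a cluster point $k_m$. By (6), $\rho(k_{n_i},k_m)$ is eventually a positive constant, a contradiction.

### Step 2. Finite-rank operators

Put $R_n=100^{n^2}$ for $n\ge0$, and $(\epsilon_2,\epsilon_3,\epsilon_4)=(1,1,-1)$. Define
$$u_n=\tfrac13\sum_{j=2}^4\epsilon_j\delta_{jR_n}.$$
These are disjointly supported unit vectors. Since $(1+z-z^2)^2=1+2z-z^2-2z^3+z^4$,
$$\|u_n*u_n\|=7/9.\tag{7}$$
For a finite set $A$, let $u_A$ be the convolution product of the $u_m$ with $m\in A$, where $u_\emptyset=\delta_0$. Then $\|u_A\|\le1$.

Let $\chi_n(y)=\min\{1,(2-8|y|/R_n)_+\}$. This function equals $1$ for $|y|\le R_n/8$, vanishes for $|y|\ge R_n/4$, and is $8/R_n$-Lipschitz. For $n\geq 1$, define
$$Q_n\delta_y=\chi_n(y)\delta_y+\sum_{j=2}^4\epsilon_j\,\chi_n(y-jR_n)\,\delta_{y-jR_n}*u_{p(n)}.$$
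At most one of the four terms is nonzero, so $Q_n$ is a finite-rank contraction on $\ell^1(\mathbb Z)$. Directly from the definition:

- $Q_n\delta_y=\delta_y$ for $|y|\le R_n/8$, and $Q_n\delta_y=0$ for $|y|>5R_n$;
- every vector in the range of $Q_n$ is supported in $[-R_n/2,R_n/2]$;
- $Q_nu_n=u_{p(n)}$, and $Q_nu_m=u_m$ for $m<n$.

The Lipschitz bound gives
$$\|Q_n(\delta_h*b)-\delta_h*Q_nb\|\le\frac{32|h|}{R_n}\|b\|.\tag{8}$$
If $A\subseteq\{0,\dots,n-1\}$, then $u_A$ is supported in $[0,5R_{n-1}]$. Hence
$$\|Q_n(u_A*b)-u_A*Q_nb\|\le\eta_n\|b\|,\qquad\text{where }\eta_n=160R_{n-1}/R_n.\tag{9}$$
Put $\theta_N=\sum_{n>N}\eta_n$, so that $\theta_N\to0$.

For $N\ge0$, define
$$P_Nb=\lim_{M\to\infty}Q_{N+1}Q_{N+2}\cdots Q_Mb.$$
The sequence is eventually constant for finitely supported $b$, so it converges in norm for every $b$. Each $P_N$ is a finite-rank contraction, $P_N=Q_{N+1}P_{N+1}$, and $P_Nb\to b$ as $N\to\infty$. Moreover,
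$$P_NP_M=P_N\qquad(M>N).\tag{10}$$
Indeed, $b=P_Mc$ is supported in $[-R_{M+1}/2,R_{M+1}/2]$, so $P_Mb$ is the pointwise product $\chi_{M+1}b$. This agrees with $b$ on $[-5R_M,5R_M]$. Thus $Q_MP_Mb=Q_Mb$, which gives $P_Nb=P_Nc$.

### Step 3. The space $E$

Let $E$ be the closure in $\ell^\infty(\mathbb Z)$ of the increasing union of the finite-dimensional spaces $P_N^*\ell^\infty(\mathbb Z)$. It is separable.

It is also shift-invariant. Let $\Sigma$ be convolution by $\delta_1$ or $\delta_{-1}$. By (8),
$$\|P_M\Sigma-\Sigma P_M\|\le\sum_{n>M}32/R_n\to0.$$
If $f=P_N^*h$, then $f=P_M^*f$ for $M>N$ by (10). Hence $\Sigma^*f=\lim_MP_M^*\Sigma^*f\in E$.

Since the $P_N$ are contractions and $P_Nb\to b$, the canonical map $\ell^1(\mathbb Z)\to E^*$ is an isometry onto its range. We regard it as an inclusion, and must show that it is onto.

For $\mu\in E^*$, define a finitely supported vector $\mu_N$ by $\langle h,\mu_N\rangle=\mu(P_N^*h)$. The map $\mu\mapsto\mu_N$ is a contraction that extends $P_N$ and is weak\*-to-norm continuous. By (10), $\mu_N\to\mu$ weak\*. Consequently $\|\mu_N\|\to\|\mu\|$.

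### Step 4. Extreme points of the dual ball

**Lemma 8.** *Let $n\ge1$, $g\in\mathbb Z$ and $A\subseteq\{0,\dots,n\}$. Suppose that $\|Q_n(\delta_g*u_A)\|>7/9+\eta_n$. Then*
$$\|Q_n(\delta_g*u_A)-c\,\delta_{g'}*u_{A'}\|\le\eta_n$$
*for some $|c|\le1$, $|g'|\le R_n/4$ and $A'\subseteq\{0,\dots,n-1\}$ satisfying one of the following:*

1. *$g'=g$ and $A'=A$;*
2. *$|A'|=|A|+1$;*
3. *$g'=g$, $n\in A$, $p(n)\notin A$ and $A'=(A\setminus\{n\})\cup\{p(n)\}$.*

*Proof.* Let $B=A\setminus\{n\}$. Put $b=\delta_g$ if $n\notin A$, and $b=\delta_g*u_n$ otherwise. By (9), the vector $z=u_B*Q_nb$ is within $\eta_n$ of $Q_n(\delta_g*u_A)$. So $\|z\|>7/9$. We show that $z$ has the required form.

Suppose that $n\notin A$. If $Q_nb=\chi_n(g)\delta_g$, we are in case 1. Otherwise $Q_nb=\pm\chi_n(g')\delta_{g'}*u_{p(n)}$ for some $g'$. Then (7) forces $p(n)\notin B$, and we are in case 2.

Suppose that $n\in A$. None of the three point masses in $b$ is annihilated by $Q_n$, since otherwise $\|z\|\le2/3$. So $|g-jR_n|<R_n/4$ for an integer $j$ with
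$$\{j+2,j+3,j+4\}\subseteq\{0,2,3,4\}.$$
This forces $j=0$, and hence $Q_nb=\chi_n(g)\delta_g*u_{p(n)}$. Again (7) forces $p(n)\notin B$, and we are in case 3. ∎

**Lemma 9.** *Every extreme point $\mu$ of the unit ball of $E^*$ lies in $\ell^1(\mathbb Z)$.*

*Proof.* The ball is weak\* metrisable, and it is the weak\*-closed absolutely convex hull of the point masses. By Milman's theorem [7], its extreme points lie in the weak\* closure of the unimodular multiples of point masses. Multiplying $\mu$ by a unimodular scalar, we may assume that $\delta_{y_i}\to\mu$ weak\*.

Since $\|\mu\|=1$, we can fix $N$ with $\|\mu_N\|>7/9+\theta_N$. After discarding finitely many $i$,
$$\|P_n\delta_{y_i}\|\ge\|P_N\delta_{y_i}\|>7/9+\theta_N\qquad(n\ge N).\tag{11}$$

Fix $y=y_i$. We construct triples $(c_n,g_n,A_n)$ for $n\ge N$, with $|c_n|\le1$, $|g_n|\le R_{n+1}/4$ and $A_n\subseteq\{0,\dots,n\}$, such that
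$$\|P_n\delta_y-c_n\delta_{g_n}*u_{A_n}\|\le\theta_n,\tag{12}$$
and each passage from $(g_n,A_n)$ to $(g_{n-1},A_{n-1})$ has one of the three types in Lemma 8.

For all sufficiently large $n$, take $(1,y,\emptyset)$. Then proceed downwards. Given the triple at a level $n>N$, (11) and (12) give
$$\|Q_n(\delta_{g_n}*u_{A_n})\|\ge\|P_{n-1}\delta_y\|-\theta_n>7/9+\eta_n.$$
So Lemma 8 supplies the triple at level $n-1$, with error at most $\theta_n+\eta_n=\theta_{n-1}$.

At each level there are only finitely many possible pairs $(g_n,A_n)$. A diagonal argument in $i$ therefore gives triples obeying the same transition rules, with
$$\|\mu_n-c_n\delta_{g_n}*u_{A_n}\|\le\theta_n\qquad(n\ge N).\tag{13}$$

The integers $|A_n|$ are nonincreasing in $n$, so type 2 occurs only finitely often. From some level on, therefore, $g_n$ is a constant $g$, and $A_n$ either equals $A_{n-1}$ or is obtained from it by replacing $p(n)$ with $n$. Follow each of the finitely many elements through its successive replacements. By (T3), each is replaced only finitely often. Hence $A_n$ is eventually a fixed set $A$.

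Since $\mu_n\to\mu$ weak\* and $\theta_n\to0$, (13) shows that $\mu$ is a scalar multiple of $\delta_g*u_A$. ∎

### Step 5. Conclusion

Choquet's theorem [7] states that each point of a metrisable compact convex set is the barycentre of a probability measure on the extreme points. Let $m$ be such a measure for a point $\mu$ of the unit ball of $E^*$. Then
$$\|\mu-\mu_N\|\le\int\|\nu-\nu_N\|\,dm(\nu).$$
The integrands are weak\* lower semicontinuous and bounded by $2$. By Lemma 9 they tend to zero at every extreme point. Dominated convergence gives $\mu_N\to\mu$ in norm. Thus $E^*=\ell^1(\mathbb Z)$, and $E$ is an isometric predual.

By Step 2, $P_Nu_n=u_n$ for $n\le N$, and $P_Nu_n=P_Nu_{p(n)}$ for $n>N$. Induction and (T2) give $P_Nu_n=u_{r_N(n)}$. By (T1), the function $k_n\mapsto\langle f,u_n\rangle$ is continuous for $f$ in the range of any $P_N^*$, and hence for every $f\in E$.

This defines an operator $E\to C(K)$ whose adjoint sends $\delta_{k_n}$ to $u_n$. The adjoint is an isometry, so the operator is a quotient map. Also, $k_n\mapsto u_n$ is a weak\* homeomorphic embedding of $K$ in the unit ball $B_{E^*}$.

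Recall that the Szlenk derivation $s_\varepsilon$ removes from a weak\* compact set all relatively weak\*-open subsets of norm diameter at most $\varepsilon$. The Szlenk index is the supremum, over $\varepsilon>0$, of the least ordinal $\beta$ with $s_\varepsilon^\beta(B_{E^*})=\emptyset$.

Since $\|u_n-u_m\|=2$ for $n\ne m$, transfinite induction shows that $s_1^\alpha(B_{E^*})$ contains the image of the $\alpha$th Cantor–Bendixson derivative of $K$. For $K=[0,\omega^\alpha]$ with $\alpha\ge1$, this derivative is nonempty, so the index exceeds $\alpha$. The Szlenk index is an isomorphic invariant and is countable for spaces with separable dual [8]. This gives the last assertion of Theorem 6. ∎

**Remark.** Theorem 6 extends to every countable cancellative monoid with a central unit $z$ of infinite order. Identify each $\langle z\rangle$-orbit with $\mathbb Z$, and take the $c_0$-sum of copies of $E$ over the orbits. A translation maps distinct orbits onto distinct orbits and acts on each by a shift, so this sum is an isometric predual. In particular, for a finitely generated commutative cancellative semigroup, either the predual is unique or there are preduals of arbitrarily large countable Szlenk index.
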